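\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Dir}{\mathsf{D}}
\newcommand{\cl}{\mathbf{c}}
\newcommand{\Ahat}{\widehat{A}}
\newcommand{\Pp}{\Pi^{\perp}}
\newcommand{\dTX}{{}^{d}TX}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}
\title{Index Theory for Manifolds with Fibred Cusps\\ via Spectral Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
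\maketitle

\begin{abstract}
We give a short proof of B.~Vaillant's index formula for a Dirac operator on a manifold with fibred cusps. The metric need not be a product at infinity and the operator need not be Fredholm. As in the original theorem, the null spaces of the vertical Dirac operators are assumed to form a vector bundle.

The index is written as the Atiyah--Patodi--Singer formula for a cylindrical end plus the spectral flow of an explicit path, and this spectral flow is computed by a local heat kernel estimate. We use no pseudodifferential calculus, no construction of the resolvent and no adiabatic limit theorem for eta invariants.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In his thesis \cite{V}, B.~Vaillant extended W.~M\"uller's index theorem for cusps of rank one \cite{Mu} to complete manifolds whose metric at infinity is asymptotic to
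$$g_0=\frac{dx^2}{x^2}+\phi^*g_Y+x^2g_Z,\qquad x\to0 .$$
Here $\phi:M\to Y^h$ is a bundle of closed manifolds with fibre $Z$. The most singular part of a Dirac operator $\Dir$ on such a manifold $X^n$ is $x^{-1}D^V$, where $D^V$ is the family of Dirac operators along the fibres. If the null spaces of this family form a vector bundle $\KK\to Y$, then $\Dir$ induces an operator $D_Y$ on $\KK$, and Theorem 5.29 of \cite{V} states that
$$\ind_-(\Dir)=\frac{1}{(2\pi i)^{n/2}}\int_X\Ahat(R^d)\Ch(F^{E/S})
+\frac{1}{(2\pi i)^{(h+1)/2}}\int_Y\Ahat(R^Y)\,\widehat\eta+\frac12\eta(D_Y).$$
The proof there constructs the resolvent and the heat kernel on blown up spaces and rescales the heat kernel at two boundary faces.

A shorter proof is known for $\KK=0$, under an orthogonality condition on the metric. It combines the work of Leichtnam, Mazzeo and Piazza \cite{LMP} with that of Moroianu \cite{Mo}. It relies on the fibred cusp calculus \cite{MM}, on the adiabatic parametrices of \cite{MR} and on the adiabatic limit theorem of Bismut and Cheeger \cite{BC}. For $\KK\neq0$ the corresponding limit theorem is due to Dai \cite{Dai} (see also \cite{Go}) and requires an analysis of very small eigenvalues. We know of no proof of the general index formula other than the original one.

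The proof given here covers the general case and uses none of these results. Section 1 brings $\Dir$ into a normal form. In Section 2 we introduce a path of operators on $M$. It starts at the Dirac operator of a cross section, shrinks the fibres, and then switches off the coupling between $\KK$ and $\KK^\perp$. An integration by parts shows that nothing beyond this path contributes to the index. Hence the index is the Atiyah--Patodi--Singer expression plus a spectral flow.

The spectral flow is the integral of a heat supertrace at an arbitrary scale $\varepsilon$. In Section 3 we compute this supertrace for $\varepsilon\to0$, with an error that grows polynomially in the size $a$ of the vertical operator. So crude a bound suffices because we may stop at $a=\log(1/\varepsilon)$ and decouple there. The $\KK$-block is then exactly $\varepsilon D_Y$, and the other block is negligible. This choice of path, made in Section 4, replaces all large time analysis.

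The comparison with a cylindrical end is the strategy of \cite{LMP}, and is used for the signature operator in \cite[Section 5.4]{V}. The shift of weights is taken from \cite{Me} and is suggested in \cite[Remark 5.35]{V}. Splittings into low and high modes along a cusp are used in \cite{BBC}. Lemma \ref{glue} is a form of the relative index theorem \cite{GL,Bu}. Section 3 uses finite propagation speed as in \cite{CGT}, Getzler's rescaling in the adiabatic form of \cite{Bi,BC}, and the Volterra series of Berline and Vergne \cite[Chapter 9]{BGV}. The standard results which we quote are stated in Appendix \ref{quoted}. We do not recover Vaillant's descriptions of the resolvent and the heat kernel.

Two points in the statement of \cite{V} need a precise reading. First, extended solutions that are not square integrable must be counted with weight $\frac12$. Second, \cite{V} works throughout with the property that the Levi-Civita connection splits at the boundary, which does not quite follow from the definition of an exact metric. We treat all exact metrics and obtain the displayed formula whenever the connection splits. Appendix \ref{compare} shows by examples that both points are necessary, and compares our conventions with those of \cite{V}.

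Commutators and tensor products are graded. The constants $C,c,N>0$ may change from line to line.

\section{The Dirac Operator on the Cusp}

In this Section we fix the geometry, compute the Dirac operator near the boundary, and define the terms of the index formula.

\subsection{Exact Metrics}

Let $X$ be a compact oriented manifold of even dimension $n=h+v+1$, with boundary fibration $\phi:M\to Y$ and $\dim Y=h$. Fix a collar $[0,x_0[\,\times M$ and put $r=-\log x$. In fibre coordinates $(y,z)$ the bundle $\dTX$ is spanned by $x\partial_x$, $\partial_y$, $x^{-1}\partial_z$. A metric on $\dTX$ is \emph{exact} if on the collar
\begin{equation}\label{metric}
g_d=\frac{dx^2}{x^2}+\phi^*g_B+x\,g_1+x^2g_2 .
\end{equation}
Here $g_1,g_2$ are smooth symmetric tensors, $g_B$ and $g_1$ involve only $dx$ and $dy$, and the coefficients of $g_B$ are functions on $Y$. Let $g_Y=g_B|_{TY}$, let $g_Z$ be the restriction of $g_2$ to the vertical bundle $VM$, and let $HM\subset TM$ be the $g_2$-orthogonal complement of $VM$. These data define the product metric $g_0$, which we extend over $X$.

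Let $e_0=x\partial_x$, let $e_i$ be horizontal lifts of an orthonormal frame of $Y$, and let $e_\mu$ be a $g_Z$-orthonormal frame of $VM$. We use indices $i,j\in\{1,\dots,h\}$ and $\alpha,\beta\in\{0,\dots,h\}$. The indices $\mu,\nu$ are vertical and $p,q,l$ are arbitrary. The frame $u_\alpha=e_\alpha$, $u_\mu=x^{-1}e_\mu$ is $g_0$-orthonormal, and \eqref{metric} gives
$$g_d=g_0(G\,\cdot,\cdot),\qquad G=1+xb+O(x^2),\qquad b_{\alpha\mu}=0,$$
with $b$ symmetric and independent of $x$. Thus $f_p=G^{-1/2}u_p$ is $g_d$-orthonormal. Put $\lambda_{pql}=g_d([f_p,f_q],f_l)$, and define $\lambda^0_{pql}$ likewise from $g_0$ and $u_p$.

\begin{lemma}[Structure Functions]\label{structure}
The difference $\Delta_{pql}=\lambda_{pql}-\lambda^0_{pql}$ is $O(x)$, with two exceptions. It is $O(1)$ for three vertical indices, and
$$\Delta_{\mu\alpha\beta}=-\Delta_{\alpha\mu\beta}=-\tfrac12e_\mu(b_{\alpha\beta})+O(x).$$
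\end{lemma}

\begin{proof}
Modulo $x^2\,\dTX$ we have $f_\alpha\equiv e_\alpha-\frac x2\sum b_{\alpha\beta}e_\beta$ and $f_\mu\equiv u_\mu-\frac12\sum b_{\mu\nu}e_\nu$. The brackets $[e_\mu,e_p]$ are vertical. Hence the bracket of $x^2\,\dTX$ with $\dTX$ lies in $x\,\dTX$, and modulo this space
$$[f_\alpha,f_\beta]\equiv[e_\alpha,e_\beta],\qquad
[f_\mu,f_\alpha]\equiv[u_\mu,e_\alpha]-\tfrac12\textstyle\sum e_\mu(b_{\alpha\beta})e_\beta ,$$
while $[f_\mu,f_\nu]-[u_\mu,u_\nu]$ is a smooth combination of vertical $u$'s. Now pair with $f_l$ and use $g_d(u_\mu,f_\alpha)=O(x^2)$.
\end{proof}

On $\dTX|_M\cong\RR\oplus HM\oplus VM$ let $\nabla^\oplus=d\oplus\phi^*\nabla^Y\oplus\nabla^V$. Here $\nabla^V$ is the projection to $VM$ of the Levi-Civita connection of $\phi^*g_Y+g_Z$. By Koszul's formula, the Levi-Civita connection of $\phi^*g_Y+T^{-2}g_Z$, written in the frame $e_i,Te_\mu$, is $\phi^*\nabla^Y\oplus\nabla^V+O(T^{-1})$. The same formula and Lemma \ref{structure} show that the Levi-Civita connection $\nabla^d$ of $g_d$, restricted to $M$, differs from $\nabla^\oplus$ only by the coefficients
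\begin{equation}\label{mixed}
g_d(\nabla^d_{e_i}f_\mu,f_\beta)|_M=\tfrac12e_\mu(b_{i\beta}).
\end{equation}
So $\nabla^d|_M=\nabla^\oplus$ as soon as $\nabla^d|_M$ preserves the vertical subbundle.

\subsection{Normal Form}

Let $E=E^+\oplus E^-$ be a hermitian Clifford module over $\dTX$, with a unitary Clifford connection $\nabla^E$ that is smooth up to $M$. Then $\nabla^d$ is smooth up to $M$ as well. Let $\Dir^d$ be the Dirac operator, and put $\cl_p=\cl(f_p)$ and $\gamma=\cl_0$. The \emph{twisting connection}
$$\nabla'=\nabla^E-\tfrac14\textstyle\sum g_d(\nabla^df_q,f_l)\cl_q\cl_l$$
commutes with the $\cl_p$. Its component along $\partial_x$ does not depend on the frames $e_p$, and we use it to identify $E$ over the collar with the pullback of $E|_M$. Then the $\cl_p$ are independent of $x$.

From now on $L^2$ refers to a density which equals $dr\,d{\rm vol}_Y\,d{\rm vol}_Z$ on the collar. We transfer $\Dir^d$ unitarily to this space, setting $\Dir=w\Dir^dw^{-1}$ with $w=x^{v/2}(1+O(x))$. Sorting the connection terms by Clifford degree gives the usual expression
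\begin{equation}\label{frame}
\Dir=\sum_p\cl_p\big(\nabla'_{f_p}+\tfrac12\dv f_p\big)+\frac18\sum_{p,q,l\ \rm distinct}\lambda_{pql}\,\cl_p\cl_q\cl_l ,
\end{equation}
where the divergence refers to the new density.

Let $\nabla^{E,\oplus}$ be the Clifford connection on $E|_M$ determined by $\nabla^\oplus$ and $\nabla'|_M$. Then $\nabla_i=\nabla^{E,\oplus}_{e_i}+\frac12\dv_Ze_i$ is a unitary connection on the bundle $C^\infty(Z_y,E)$ over $Y$. Define
$$D^V=\sum\cl_\mu\nabla^{E,\oplus}_{e_\mu},\qquad D^H=\sum\cl_i\nabla_i,\qquad
\Omega=\frac14\sum_{i<j}\cl_i\cl_j\,\cl([e_i,e_j]^V),$$
where vertical vectors act by $\cl(e_\mu)=\cl_\mu$. Consider a metric $dr^2+\phi^*g_Y+T(r)^{-2}g_Z$, with the twisting connection pulled back from $M$. Formula \eqref{frame} in the frame $e_\alpha,Te_\mu$ gives its Dirac operator as
\begin{equation}\label{warped}
\gamma\,x\partial_x+TD^V+D^H+T^{-1}\Omega .
\end{equation}
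Let $\Diff^1_b$ denote the first order operators generated by the $e_p$, with coefficients smooth up to $M$.

\begin{lemma}[Normal Form]\label{normal}
On the collar,
$$\Dir\in\gamma\,x\partial_x+x^{-1}D^V+D^H+P+x\Diff^1_b ,$$
where $P$ is an odd symmetric first order differential operator along the fibres of $M$ which anticommutes with $\gamma,\cl_1,\dots,\cl_h$.
\end{lemma}

\begin{proof}
Compare \eqref{frame} with \eqref{warped} for $T=1/x$, modulo $x\Diff^1_b$. In the first sum, $f_\alpha-u_\alpha$ contributes nothing. The differences $f_\mu-u_\mu$ and $\nabla'-\nabla'|_M$ contribute $\cl_\mu$ times a vertical operator commuting with the $\cl_p$. In the second sum the terms $\Delta_{\mu\alpha\beta}$ cancel because $b$ is symmetric, which leaves products of three vertical $\cl$'s. Finally, $P$ is symmetric because $\Dir$ and \eqref{warped} are.
\end{proof}

\subsection{The Terms of the Index Formula}

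We \emph{assume} that
\begin{equation}\label{assume}
\text{the null spaces of $D^V$ form a vector bundle $\KK\to Y$.}
\end{equation}
The fibrewise projection $\Pi$ onto $\KK$ is then a smooth family of smoothing operators of finite rank, and it commutes with the $\cl_\alpha$. With $\Pp=1-\Pi$ we have, uniformly in $y$,
\begin{equation}\label{fibregap}
\|\Pp u\|_{H^1(Z_y)}\le C\|D^Vu\|_{L^2(Z_y)} .
\end{equation}
The operator $D_Y=\Pi(D^H+P)\Pi$ on $\KK$ is elliptic and selfadjoint. By Lemma \ref{normal}, $D_Yu=\Pi(\Dir\widetilde u)|_M$ for any smooth extension $\widetilde u$ of $u$, which is the definition used in \cite{V}.

If $B$ is odd, symmetric and anticommutes with $\gamma$, then $B^\flat=\gamma B|_{E^+}$ is symmetric with square $B^2$. We put
\begin{equation}\label{eta}
\eta(B)=\frac2{\sqrt\pi}\lim_{\varepsilon\to0}\int_\varepsilon^\infty\Tr\big(B^\flat e^{-t^2B^2}\big)\,dt .
\end{equation}
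For $B=D_Y$ the existence of the limit will be part of the theorem.

A \emph{fibre operator} is a smooth family of operators on the fibres, each the sum of a differential operator of order at most one and a smoothing operator. Every operator along the fibres is uniquely a sum $Q=\sum\cl_IQ_I$ over $I\subset\{1,\dots,h\}$, with $Q_I$ supercommuting with $\cl_1,\dots,\cl_h$. The largest $|I|$ that occurs is the \emph{degree} of $Q$. We write $\sigma_j(Q)=\sum_{|I|=j}e^IQ_I$, a $j$-form on $Y$. For smoothing $Q$,
\begin{equation}\label{strvanish}
\Str(\gamma Q)=0\quad\text{if $Q$ has degree less than $h$},
\end{equation}
since $\gamma\cl_IQ_I$ supercommutes with the odd invertible element $\cl_j$ for $j\notin I$. For $Q$ of degree $0$ we put
$$\Str_{E/B}(Q)=(i/2)^{(h+1)/2}\Str(\gamma\cl_1\cdots\cl_hQ).$$
Forms obtained in this way are integrated over $Y$ using the local orientation $e_1,\dots,e_h$.

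Bismut's superconnection and its twisting curvature are
$$\mathbf A_a=aD^V+\nabla+a^{-1}\sigma_2(\Omega),\qquad
\mathbf F_a=\mathbf A_a^2-\tfrac14\textstyle\sum\langle R^Ye_i,e_j\rangle\cl_i\cl_j .$$
The coefficients of $\mathbf F_a$ have degree $0$. For either parity of $h$, the eta form of Bismut and Cheeger is the convergent integral
$$\widehat\eta=\int_0^\infty\Str_{E/B}\big(\partial_a\mathbf A_a\,e^{-\mathbf F_a}\big)\,da .$$

Finally, let $\nul(\Dir)$ be the null space of $\Dir$ in $L^2$, and let $\nul_-(\Dir)$ be its null space in $\bigcap_{\delta>0}x^{-\delta}L^2$. The \emph{extended index} is
\begin{equation}\label{extind}
\ind_-(\Dir)=\sdim\nul(\Dir)+\tfrac12\sdim\big(\nul_-(\Dir)/\nul(\Dir)\big).
\end{equation}

\section{Reduction to a Spectral Flow}

In this Section we replace the cusp by a cylindrical end and show that the index changes by a spectral flow.

\subsection{Decoupling the Zero Modes}

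The $1$-form $\omega=\Pi\nabla\Pp+\Pp\nabla\Pi$ takes values in skew-adjoint fibre operators of finite rank and degree $0$. For $s\in[0,1]$ and $T\ge1$ put
$$\nabla^s=\nabla-s\omega,\qquad D^H_s=\textstyle\sum\cl_i\nabla^s_i,\qquad \Omega_s=(1-s)\Omega+s\Pp\Omega\Pp,$$
$$B_{T,s}=TD^V+D^H_s+T^{-1}\Omega_s+s\,\Pi P\Pi .$$
These operators differ from $TD^V+D^H$ by uniformly bounded operators, and are selfadjoint with domain $H^1(M)$. The operator $B_{T,0}$ is the Dirac operator of $(M,\phi^*g_Y+T^{-2}g_Z)$. The operator $B_{T,1}$ commutes with $\Pi$, and its $\KK$-block is $D_Y$.

\begin{lemma}[Spectral Gap]\label{gap}
For large $T$ and $u=\Pp u$,
$$\|B_{T,1}u\|\ge c\big(T\|D^Vu\|+\|u\|_{H^1(M)}\big).$$
\end{lemma}

\begin{proof}
The anticommutator $[D^H,D^V]=\sum\cl_i[\nabla_i,D^V]$ is a first order operator along the fibres. So by \eqref{fibregap}
$$\|(TD^V+D^H)u\|^2\ge(T^2-CT)\|D^Vu\|^2+\|D^Hu\|^2 .$$
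Now use the ellipticity of $D^V+D^H$, and absorb bounded terms by \eqref{fibregap}.
\end{proof}

\subsection{The Index as a Spectral Flow}

Over the collar we identify $E^-$ with $E^+$ by means of $\gamma$. Then
\begin{equation}\label{Ddelta}
\Dir_\delta:=x^{-\delta}\Dir^+x^\delta\ \in\ \partial_r+(x^{-1}D^V+D^H+P)^\flat-\delta+x\Diff^1_b .
\end{equation}
All operators in this Section are first order elliptic operators on $X$ or on $\RR\times M$, plus bounded terms which commute with functions of $r$. Let $H^1$ be the Sobolev space of the cylindrical metric $dr^2+\phi^*g_Y+g_Z$. Operators that are independent of $r$ at infinity have domain $H^1$. Those of cusp type have domain
$$W=\{u\in H^1:\ e^rD^Vu\in L^2\}.$$
Cutoff functions $\chi(r/k)$ have uniformly bounded commutators with these operators. Hence an a priori estimate for compactly supported sections extends to all $u\in L^2$ whose image lies in $L^2$.

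\begin{lemma}[Gluing]\label{glue}
Let $A$ be an invertible selfadjoint operator $H^1(M)\to L^2(M)$. Let $L$ be Fredholm and equal to $\partial_r+A$ for $r\ge R$. Let $L'$ be Fredholm on $\RR\times M$ and equal to $\partial_r+A$ for $r\le R+1$. Then the operator $L\#L'$, given by $L$ for $r\le R+1$ and by $L'$ for $r\ge R$, is Fredholm of index $\ind L+\ind L'$.
\end{lemma}

\begin{proof}
Let $\vartheta(r)$ be smooth, equal to $0$ for $r\le R$ and to $\pi/2$ for $r\ge R+1$. The rotation
$$(u,u')\mapsto(u\cos\vartheta+u'\sin\vartheta,\ u'\cos\vartheta-u\sin\vartheta)$$
transforms $L\oplus L'$ into $(L\#L')\oplus(\partial_r+A)$, up to a compactly supported endomorphism. The latter is a compact perturbation, and $\partial_r+A$ is invertible.
\end{proof}

Fix a large $T_0$. Change $g_0$ on the collar into a metric $dr^2+\phi^*g_Y+T(r)^{-2}g_Z$ with $T(r)=T_0$ for large $r$. Our frames make $E$ a Clifford module for this metric. We give it a twisting connection which is pulled back from $M$ for large $r$, and denote by $I(T_0)$ the resulting integral $(2\pi i)^{-n/2}\int_X\Ahat\Ch$.

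Let $\Gamma$ be the polygonal path $(T_0,0)\to(T,0)\to(T,1)$, and let $\sfl(\Gamma)$ be the spectral flow of $B^\flat$ along it. Eigenvalues which start or end at $0$ count one half.

\begin{proposition}[Index and Spectral Flow]\label{indsf}
The space $\nul_-(\Dir)$ has finite dimension, and for all large $T$
$$\ind_-(\Dir)=I(T_0)+\tfrac12\eta(B_{T_0,0})+\sfl(\Gamma).$$
\end{proposition}

\begin{proof}
Let $\delta\ne0$ be small.

\emph{Step 1: an invertible end.} Given $R$, choose a smooth function $T(r)\ge T$ with $|T'(r)|\le2T(r)$, equal to $T$ for $r\le R$ and to $e^r$ for large $r$. We claim that
$$Q_0=\partial_r+B^\flat_{T(r),1}-\delta:\ W\to L^2(\RR\times M)$$
is invertible. Its $\KK$-block $\partial_r+D_Y^\flat-\delta$ is inverted by Fourier transform. For compactly supported $u=\Pp u$, integration by parts gives
$$\|Q_0u\|^2=\|\partial_ru\|^2+\|(B^\flat_{T(r),1}-\delta)u\|^2-\big\langle(\partial_rB^\flat_{T(r),1})u,u\big\rangle .$$
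By \eqref{fibregap} the last term is at most $C\|T(r)^{1/2}D^Vu\|^2$ in absolute value. For large $T$, Lemma \ref{gap} therefore yields $\|u\|_W\le C\|Q_0u\|$. The formal adjoint satisfies the same estimate, and the claim follows.

For large $r$, \eqref{Ddelta} gives $\Dir_\delta-Q_0=\mathcal N+\mathcal R$, with the bounded operator $\mathcal N=(\Pp(D^H+P)\Pi)^\flat$ and
$$\mathcal R\in\big(\Pi(D^H+P)\Pp+\Pp P\Pp-x\,\Pp\Omega\Pp\big)^\flat+x\Diff^1_b .$$
Let $\chi=\chi(r-\rho)$ be a cutoff which vanishes for $r\le\rho$ and is $1$ for $r\ge\rho+1$. The operator $Q_0+\chi\mathcal N$ is triangular, so it has an inverse bounded uniformly in $\rho$. By \eqref{fibregap}, the norm of $\chi\mathcal R:W\to L^2$ is $O(e^{-\rho})$. Hence $Q=Q_0+\chi(\Dir_\delta-Q_0)$ is invertible for large $\rho$.

\emph{Step 2: the weighted index.} Let $L$ be the positive part of the Dirac operator of the cylindrical metric, conjugated by $x^\delta$. By \eqref{warped} it equals $\partial_r+B^\flat_{T_0,0}-\delta$ for large $r$. Let $L'=\partial_r+B^\flat_{\Gamma(r)}-\delta$, where $\Gamma(r)$ runs through the path on a bounded interval. By Lemma \ref{glue} and the results (A1), (A3) of Appendix \ref{quoted}, $L\#L'\#Q$ is Fredholm of index
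\begin{equation}\label{weighted}
I(T_0)+\tfrac12\eta(B_{T_0,0})+\sfl(\Gamma)-\tfrac12\sgn(\delta)\dim\ker D_Y^\flat .
\end{equation}

This operator equals $\Dir_\delta$ near infinity. Its principal symbol is Clifford multiplication with respect to the frame $e_\alpha,\widetilde T(r)e_\mu$, transformed by a positive endomorphism. Deform $\widetilde T(r)$ linearly to $e^r$, the endomorphism linearly to $G^{-1/2}$, and the lower order terms linearly to those of $\Dir_\delta$. This is a homotopy of elliptic operators, constant near infinity. By Step 1 and local elliptic estimates, every operator $L_t$ in it satisfies
\begin{equation}\label{apriori}
\|u\|_W\le C\big(\|L_tu\|+\|u\|_{L^2(X')}\big)
\end{equation}
for some compact subset $X'$ of the interior. So all of them are semi-Fredholm, and $\Dir_\delta:W\to L^2$ is Fredholm of index \eqref{weighted}.

\emph{Step 3: the null spaces.} By \eqref{apriori}, the kernel of $\Dir_\delta$ is the null space of $\Dir^+$ in $x^\delta L^2$. Its cokernel is the null space of $\Dir^-$ in $x^{-\delta}L^2$. As $\delta$ grows, the first decreases and the second increases, while \eqref{weighted} depends only on the sign of $\delta$. Thus both spaces depend only on that sign. In particular, for small $\delta>0$ the null space of $\Dir$ in $x^{-\delta}L^2$ is $\nul_-(\Dir)$.

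It remains to show that a solution $u\in L^2$ of $\Dir^+u=0$ lies in $x^\delta L^2$ for small $\delta>0$. (For $\Dir^-$, reverse the grading.) Since $\Dir_\delta-\Dir^+$ is bounded, \eqref{apriori} gives $u\in W$, so $\Pp u\in xL^2$ near infinity. By \eqref{Ddelta}, also $(\partial_r+D_Y^\flat)\Pi u\in xL^2$ there. Solving this ordinary differential equation on each eigenspace of $D^\flat_Y$ gives $\Pi u\in x^\delta L^2$.

Therefore \eqref{extind} is the mean of $\ind\Dir_\delta$ and $\ind\Dir_{-\delta}$, and the Proposition follows from \eqref{weighted}.
\end{proof}

\section{The Rescaled Heat Kernel}

In this Section we study the heat supertrace which computes $\sfl(\Gamma)$. For $0<\kappa\le1$ put
$$A_\kappa=\kappa B_{1/\kappa,s}=D^V+\kappa D^H_s+\kappa^2\Omega_s+s\kappa\,\Pi P\Pi .$$
Define $\mathbf F_{a,s}$ like $\mathbf F_a$, with $\nabla^s,\Omega_s$ in place of $\nabla,\Omega$. Let $V_\kappa=V_0+\kappa V_1+\kappa^2V_2$, where $V_j$ is a fibre operator of degree at most $j$, and set $\mathbf V_a=\sum a^{1-j}\sigma_j(V_j)$. We will compare
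\begin{align*}
\Theta(a,\kappa)&=\frac1{2\sqrt\pi}\Str\big(\gamma\,aV_\kappa\,e^{-a^2A_\kappa^2}\big)\qquad\text{and}\\
\Theta(a,0)&=\frac1{(2\pi i)^{(h+1)/2}}\int_Y\Ahat(R^Y)\Str_{E/B}\big(\mathbf V_a\,e^{-\mathbf F_{a,s}}\big).
\end{align*}
We need two cases. We write $\Theta^1$ if $s=0$ and $V_\kappa=D^V-\kappa^2\Omega$, and $\Theta^2_s$ if $V_\kappa=\partial_sA_\kappa$. All estimates are uniform in $s$.

\subsection{The Model at a Fibre}

Fix $y_0\in Y$, normal coordinates $y$ around it, and a radially parallel frame $e_i$. Trivialize $C^\infty(Z_y,E)$ by radial parallel transport for $\nabla$. Then the $\cl_\alpha$ and the fibre scalar product are constant. The connection form of $\nabla^s$ is the spin connection form of $Y$ plus a skew-adjoint fibre operator of degree $0$.

Extend these data from a small ball to $\RR^h$. We take the frame to be the standard one outside a compact set. We compose the fibre operators with a map into the ball which is the identity near $0$ and constant outside a compact set. Now replace $y$ by $\kappa y$. Then $A_\kappa$ becomes an operator on $\RR^h\times Z$ which is defined also for $\kappa=0$. It is selfadjoint and uniformly elliptic, and its coefficients are bounded with all derivatives, uniformly in $\kappa\in[0,1]$.

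Let $L_\kappa$ be its square. Let $k_\kappa(t,y)$ be the kernel of $e^{-tL_\kappa}$ at $(y,0)$, which is an operator on $Z$, and put
$$\theta(a,\kappa)=\frac1{2\sqrt\pi}\int_Y\Str\big(\gamma\,aV_\kappa(y_0)\,k_\kappa(a^2,0)\big)\,dy_0 .$$
The choices can be made piecewise smoothly in $y_0$, so all bounds are uniform in $y_0$.

\begin{lemma}[Model Kernel]\label{model}\quad
\begin{enumerate}
\item[(a)] $k_\kappa(t,y)$ is smooth in $\kappa\in[0,1]$, as a Schwartz function of $y$ with values in smoothing operators. Each seminorm of each $\kappa$-derivative is $O((t+t^{-1})^N)$ for some $N$.
\item[(b)] $|\Theta(a,\kappa)-\kappa^{-h}\theta(a,\kappa)|\le C\kappa^{-N}(a+a^{-1})^Ne^{-c/(a\kappa)^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By ellipticity and the spectral theorem, $e^{-tL_\kappa}$ is uniformly bounded on each Sobolev space $H^m$. Its norm from $H^m$ to $H^{m'}$ is $O(1+t^{-N})$. For $\partial=\partial_\kappa$ or $\partial=[y_j,\cdot\,]$ we have Duhamel's formula
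$$\partial e^{-tL_\kappa}=-\int_0^te^{-(t-\tau)L_\kappa}(\partial L_\kappa)e^{-\tau L_\kappa}\,d\tau .$$
Any $\kappa$-derivative of $L_\kappa$ is a sum of monomials in $y$ times operators with bounded coefficients. Apply the formula repeatedly and move all factors $y_j$ to the right, where they annihilate the delta distribution $\delta_0$ at $y=0$. This writes any monomial times $\partial_\kappa^jk_\kappa$ as a finite sum of integrals
$$\int_{\tau_0+\dots+\tau_m=t}e^{-\tau_0L_\kappa}S_1e^{-\tau_1L_\kappa}\cdots S_me^{-\tau_mL_\kappa}\,\delta_0 ,$$
where the $S_i$ have finite order and bounded coefficients. Some $\tau_i$ is at least $t/(m+1)$. That factor supplies any required gain of derivatives at a cost $O(1+t^{-N})$, and the other exponentials are bounded. Sobolev's embedding gives (a).

(b) For a function $\varphi$ on $Y$ we have $[A_\kappa,\varphi]=\kappa\cl(d\varphi)$. By the usual energy estimate, $e^{i\tau A_\kappa}$ propagates along $Y$ with speed at most $\kappa$. So for $|\tau|\le c/\kappa$ it agrees with its model on sections concentrated on $Z_{y_0}$. Insert a cutoff to this interval in
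$$e^{-a^2A_\kappa^2}=\frac1{2a\sqrt\pi}\int e^{-\tau^2/4a^2}e^{i\tau A_\kappa}\,d\tau .$$
What remains is $\psi(A_\kappa)$ or its model, where
$$\sup_\lambda|\lambda^m\psi(\lambda)|\le C(1+a^{-m})e^{-c/(a\kappa)^2}$$
for every $m$. Passing to kernels by Sobolev's embedding costs a power of $\kappa^{-1}$. The factor $\kappa^{-h}$ is the Jacobian of the rescaling.
\end{proof}

\begin{lemma}[Rescaling]\label{rescale}
For fixed $a$ we have $\theta(a,\kappa)=\kappa^h\Theta(a,0)+O(\kappa^{h+1})$.
\end{lemma}

\begin{proof}
Call a series $Q=\sum\kappa^jQ_j$ \emph{admissible} if $Q_j$ has degree at most $j$, and put $\sigma(Q)=\sum\sigma_j(Q_j)$. Admissible series form an algebra on which $\sigma$ is multiplicative.

Write $A_\kappa=\kappa D^H_s+U$, and let $F^s$ be the twisting curvature of $\nabla^s$. The Lichnerowicz formula on $Y$ gives
\begin{align*}
A_\kappa^2={}&\kappa^2(\nabla^s)^*\nabla^s+\tfrac14\kappa^2\,{\rm scal}_Y+\sum_{i<j}\kappa^2\cl_i\cl_jF^s(e_i,e_j)\\
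&+\sum_i\kappa\cl_i[\nabla^s_i,U]+\sum_i[\cl_i,U]\,\kappa\nabla^s_i+U^2 .
\end{align*}
Replace $y$ by $\kappa y$ and take Taylor series in $\kappa$. The spin connection form has degree $2$ and vanishes at $y=0$, and its linear part is given by $R^Y$. Hence $\kappa\nabla^s_i$ is admissible with symbol $\partial_i-\frac14\sum R_{ij}y^j$, where $R_{ij}=\langle R^Ye_i,e_j\rangle$ at $y_0$. The operator $U$ is admissible with symbol $D^V+\sigma_2(\Omega_s)$. The term $[\cl_i,U]=\kappa^2[\cl_i,\Omega_s]$ has degree $1$, so its symbol is zero. Thus $L_\kappa$ is admissible, and
$$\sigma(L_\kappa)=-\sum_i\Big(\partial_i-\tfrac14\sum_jR_{ij}y^j\Big)^2+\mathbf F_{1,s}(y_0).$$
The two summands commute.

By Duhamel's formula, the Taylor series of $k_\kappa$ is the Volterra series for the perturbation $L_\kappa-L_0$ of $L_0$, which has degree $0$. So it is admissible, and its symbol is the Volterra series for the heat kernel of $\sigma(L_\kappa)$. Mehler's formula (A5) gives
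$$\sigma(k_\kappa)(t,0)=(4\pi t)^{-h/2}\Ahat(tR^Y)\,e^{-t\mathbf F_{1,s}} .$$
By \eqref{strvanish}, the series $\Str(\gamma V_\kappa k_\kappa)$ starts with $\kappa^h$, and its leading coefficient is determined by the $h$-form part of $\sigma(V_\kappa)\sigma(k_\kappa)$.

Put $t=a^2$ and multiply $j$-forms by $a^{-j}$. This absorbs the factor $t^{-h/2}$ and turns $tR^Y$, $t\mathbf F_{1,s}$, $a\sigma(V_\kappa)$ into $R^Y$, $\mathbf F_{a,s}$, $\mathbf V_a$. The constants agree because $(2\pi i)^{-(h+1)/2}(i/2)^{(h+1)/2}=(4\pi)^{-(h+1)/2}$.
\end{proof}

\subsection{Uniform Estimates}

\begin{proposition}[Adiabatic Estimates]\label{uniform}
For $0<\kappa\le1$:
\begin{enumerate}
\item[(a)] $|\Theta(a,\kappa)-\Theta(a,0)|\le C\kappa a^N$ for $a\ge1$.
\item[(b)] $|\Theta^1(a,\kappa)-\Theta^1(a,0)|\le C\kappa$ for $a\le1$.
\item[(c)] $|\Theta^2_s(a,0)|\le C/a$ for $a\ge1$.
\end{enumerate}
\end{proposition}

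\begin{proof}
Use $e^{-c/(a\kappa)^2}\le C(a\kappa)^{N+1}$ in Lemma \ref{model}(b). Together with Lemma \ref{rescale} and Taylor's formula, this gives
$$|\Theta(a,\kappa)-\Theta(a,0)|\le C\kappa\Big((1+a)^N+\sup_\kappa|\partial_\kappa^{h+1}\theta(a,\kappa)|\Big).$$
So (a) follows from Lemma \ref{model}(a). For (b) we must bound $\partial_\kappa^{h+1}\theta$ as $a\to0$.

First, $\Theta^1$ is bounded as $a\to0$ for fixed $\kappa>0$. Indeed $D^V-\kappa^2\Omega=A_\kappa-\kappa\partial_\kappa A_\kappa$, and accordingly $\Theta^1=\Phi-\Psi$. By (A4), the form $\Phi\,da/a+\Psi\,d\kappa/\kappa$ is closed, that is $\kappa\partial_\kappa\Phi=a\partial_a\Psi$. Both functions have expansions in powers of $a$. That of $\Phi$ contains only positive powers by (A2), so that of $\Psi$ contains no negative ones.

For $s=0$, the $L_\kappa$ form a smooth family of Laplace type differential operators, $\kappa\in[0,1]$. By (A6),
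$$\theta(a,\kappa)=\sum_{-n\le l<m}a^l\theta_l(\kappa)+\rho_m(a,\kappa),\qquad|\rho_m|\le C_ma^m,$$
with $\theta_l$ smooth on $[0,1]$. The previous paragraph and Lemma \ref{model}(b) show that $\theta_l=0$ for $l<0$. By Lemma \ref{model}(a), $\|\rho_m(a,\cdot)\|_{C^{2h+2}}\le C_ma^{-N}$ with $N$ independent of $m$. For $m\ge N$, the interpolation inequality
$$\|\rho_m\|^2_{C^{h+1}}\le C\|\rho_m\|_{C^0}\|\rho_m\|_{C^{2h+2}}$$
bounds $\partial_\kappa^{h+1}\rho_m$ uniformly. This proves (b).

In (c) we have $\mathbf V_a=-\omega+a^{-1}\sigma_2(\Pp\Omega\Pp-\Omega)$. Both terms have finite rank and vanishing $\Pp$-$\Pp$ block, and $\Pi\omega\Pi=0$. It therefore suffices to show that in operator norm
\begin{equation}\label{blocks}
\Pi e^{-\mathbf F_{a,s}}\Pi=O(1),\qquad \Pi e^{-\mathbf F_{a,s}}\Pp=O(a^{-1}),\qquad\Pp e^{-\mathbf F_{a,s}}\Pi=O(a^{-1}).
\end{equation}
Write $\mathbf F_{a,s}=a^2(D^V)^2+F$. Then $F$ has positive form degree, and $F=a[\nabla^s,D^V]+O(1)$ as a map $H^1(Z)\to L^2(Z)$. So $F=O(a)$, while $\Pi F\Pi=O(1)$ because $\Pi[\nabla^s,D^V]\Pi=0$.

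The Volterra series of $e^{-\mathbf F_{a,s}}$ in $F$ is finite. Split each exponential in it as $\Pi+e^{-\tau a^2(D^V)^2}\Pp$, and note that by \eqref{fibregap}
$$\int_0^\infty\big\|e^{-\tau a^2(D^V)^2}\Pp\big\|_{L^2\to H^1}\,d\tau=O(a^{-2}).$$
Consider a term with $p$ factors of the second kind and at least one factor $\Pi$. The integration over the simplex contributes $O(a^{-2p})$. Only factors $F$ adjacent to a $\Pp$ contribute a power of $a$. There are at most $2p$ of these, and at most $2p-1$ if the term begins or ends with $\Pp$. This proves \eqref{blocks}.
\end{proof}

\section{The Index Theorem}

We now evaluate the spectral flow in Proposition \ref{indsf} and let $T_0$ tend to infinity.

\begin{theorem}[Index Theorem]\label{main}
Let $g_d$ be an exact metric and let $\Dir$ satisfy \eqref{assume}. Then $\nul_-(\Dir)$ has finite dimension, the limit defining $\eta(D_Y)$ exists, and
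$$\ind_-(\Dir)=\frac{1}{(2\pi i)^{n/2}}\int_X\Ahat(R)\Ch(F^{E/S})
+\frac{1}{(2\pi i)^{(h+1)/2}}\int_Y\Ahat(R^Y)\,\widehat\eta+\frac12\eta(D_Y).$$
Here $R$ is the curvature of any smooth metric connection on $\dTX$ which restricts to $\nabla^\oplus$ on $M$. In particular, we may take $R=R^d$ whenever $\nabla^d|_M$ preserves the vertical subbundle.
\end{theorem}

\begin{proof}
Denote the first two terms on the right by $I$ and $J$. The connections defining $I(T_0)$ extend smoothly to $X$. On $M$, the tangent connection is $\nabla^\oplus+O(T_0^{-1})$ in $C^\infty$, and the twisting connection is $\nabla'|_M$. By the transgression formula and Stokes' theorem, $I(T_0)\to I$ as $T_0\to\infty$.

Fix $T_0$. For small $\varepsilon>0$ put
$$a_\varepsilon=\log(1/\varepsilon),\qquad T=a_\varepsilon/\varepsilon .$$
The spectral flow does not change if we multiply the path by $\varepsilon$. Moreover $\varepsilon B_{a/\varepsilon,s}=aA_\kappa$ with $\kappa=\varepsilon/a$. For $s=0$, the operator $a\partial_a$ at fixed $\varepsilon$ takes this to $a(D^V-\kappa^2\Omega)$. Since $\Tr(\dot B^\flat e^{-B^2})=\frac12\Str(\gamma\dot Be^{-B^2})$, formula (A4) gives
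\begin{equation}\label{sfformula}
\sfl(\Gamma)=\xi(\varepsilon B^\flat_{T,1})-\xi(\varepsilon B^\flat_{T_0,0})
+\int_{\varepsilon T_0}^{a_\varepsilon}\Theta^1\Big(a,\frac\varepsilon a\Big)\frac{da}a
+\int_0^1\Theta^2_s\Big(a_\varepsilon,\frac\varepsilon{a_\varepsilon}\Big)ds .
\end{equation}
We let $\varepsilon\to0$ in each of the four terms.

By Lemma \ref{gap}, \eqref{fibregap} and the min-max principle, the eigenvalues of $\varepsilon B^\flat_{T,1}$ on $\KK^\perp$, ordered by size, satisfy $|\lambda_j|\ge c(a_\varepsilon+\varepsilon j^{1/(n-1)})$. Hence
$$\xi(\varepsilon B^\flat_{T,1})=\xi(\varepsilon D^\flat_Y)+O\big(\varepsilon^{1-n}e^{-ca_\varepsilon^2}\big)=\xi(\varepsilon D_Y^\flat)+o(1).$$
By (A2), $\xi(\varepsilon B^\flat_{T_0,0})$ tends to $\frac12\eta(B_{T_0,0})$.

In the third term we replace $\Theta^1(a,\varepsilon/a)$ by $\Theta^1(a,0)$. By Proposition \ref{uniform}(a) and (b) the error is at most
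$$C\int_{\varepsilon T_0}^1\frac{\varepsilon\,da}{a^2}+C\varepsilon a_\varepsilon^N\le\frac C{T_0}+o(1),$$
with $C$ independent of $T_0$. Since $\mathbf V_a=a\partial_a\mathbf A_a$ in this case, the resulting integral tends to $J$.

The last term is $O(\varepsilon a_\varepsilon^N)+O(1/a_\varepsilon)=o(1)$ by Proposition \ref{uniform}(a) and (c).

Insert \eqref{sfformula} into Proposition \ref{indsf}. The eta invariant of $B_{T_0,0}$ cancels, and
$$\limsup_{\varepsilon\to0}\big|\ind_-(\Dir)-I(T_0)-J-\xi(\varepsilon D_Y^\flat)\big|\le\frac C{T_0}.$$
Now let $T_0\to\infty$. It follows that $\xi(\varepsilon D^\flat_Y)$ converges to $\ind_-(\Dir)-I-J$. By \eqref{eta} and (A4), this limit is $\frac12\eta(D_Y)$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Quoted Results}\label{quoted}

We use the conventions of \cite{BGV}, so that $\Ahat(R)=\det^{1/2}\big(\frac{R/2}{\sinh(R/2)}\big)$. The convergence of the integral defining $\widehat\eta$ is classical; see \cite{BC,Dai} and \cite[Chapters 9 and 10]{BGV}. Besides basic elliptic theory we use the following.

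\begin{enumerate}
\item[(A1)] \emph{The Atiyah--Patodi--Singer theorem} \cite{APS,Me}. Let $D$ be the Dirac operator of a graded Clifford module, of product form $\gamma x\partial_x+B$ on a cylindrical end. For small $\delta\neq0$ the operator $x^{-\delta}D^+x^\delta:H^1\to L^2$ is Fredholm of index
$$(2\pi i)^{-n/2}\int\Ahat\Ch+\tfrac12\eta(B)-\tfrac12\sgn(\delta)\dim\ker B^\flat .$$

\item[(A2)] \emph{Regularity of the eta integrand} \cite[Theorem 2.4]{BF}. If $A$ is the Dirac operator of a Clifford connection on a closed manifold of odd dimension, then $\Tr(Ae^{-tA^2})=O(t^{1/2})$ as $t\to0$.

\item[(A3)] \emph{Index and spectral flow} \cite{RS}. Let $A(r):H^1(M)\to L^2(M)$ be a smooth family of selfadjoint operators, constant and invertible near $r=\pm\infty$. Then $\partial_r+A(r):H^1\to L^2$ is Fredholm, and its index is the spectral flow of $A(r)$, upward crossings counting positively.

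\item[(A4)] \emph{Getzler's formula} \cite{Ge}. Consider selfadjoint first order elliptic operators on a closed manifold, plus bounded selfadjoint terms preserving the Sobolev spaces. Put
$$\xi(A)=\frac12\sum_{\lambda\in{\rm spec}A}\sgn(\lambda)\erfc|\lambda|,\quad\text{so that}\quad
\xi(\varepsilon A)=\frac1{\sqrt\pi}\int_\varepsilon^\infty\Tr(Ae^{-t^2A^2})\,dt .$$
Along a smooth path $A_t$,
$$\sfl(A_t)=\xi(A_1)-\xi(A_0)+\frac1{\sqrt\pi}\int_0^1\Tr(\dot A_te^{-A_t^2})\,dt .$$
Indeed, $\frac12\sgn(\lambda)\erfc|\lambda|$ has derivative $-e^{-\lambda^2}/\sqrt\pi$, apart from a unit jump at $0$. With $\sgn(0)=0$ this covers our convention at the end points. In particular, the form $\Tr(dA\,e^{-A^2})$ is closed.

\item[(A5)] \emph{Mehler's formula} \cite[Section 4.2]{BGV}. For a skew matrix $R$ of $2$-forms, the heat kernel of $-\sum_i(\partial_i-\frac14\sum_jR_{ij}y^j)^2$ on $\RR^h$ has the value $(4\pi t)^{-h/2}\Ahat(tR)$ at $(0,0)$.

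\item[(A6)] \emph{Heat expansion with parameters} \cite[Chapter 2]{BGV}. For a smooth compact family of Laplace type operators on a closed manifold, the heat kernel and its derivatives on the diagonal have expansions in powers of $t^{1/2}$. The coefficients are smooth in the parameters, and the remainders are uniform. By finite propagation speed the same holds for the operators $L_\kappa$ with $s=0$ on $\RR^h\times Z$.
\end{enumerate}

\subsection{Comparison with Vaillant's Statement}\label{compare}

\noindent\textbf{The metrics.} In \cite{V} one chooses a splitting of the $\phi$-tangent bundle along $M$ rather than a collar. In coordinates, this allows $dy$ in \eqref{metric} to be replaced by $dy+x\zeta+f\,dx$, with $\zeta$ a $1$-form along the fibres. The Clifford connections of \cite{V} are smooth up to $M$, so $\nabla^d$ must be smooth. By Koszul's formula, $\nabla^d_{\partial_x}$ has a pole unless $\zeta=d_Zf$. In that case \eqref{metric} holds in a collar with base coordinate $y+xf$.

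\medskip
\noindent\textbf{The eta form.} The family eta invariant of \cite{V} is defined by an operator that also contains a tensor $B_\phi$. It is the form of Bismut and Cheeger when $B_\phi=0$ \cite[Remark 5.22]{V}. This tensor is the $x^2$-coefficient of the base component of $[\overline V,\overline W]-\overline{[V,W]}$, where $V,W$ are vertical and $x^{-1}\overline V$ is parallel along a normal field.

In fact $B_\phi$ always vanishes. Use the collar given by the gradient lines of $x$. The metric again has the form \eqref{metric}, now with $\partial_x\perp TM$, and Koszul's formula gives $g_d(\nabla^d_{\partial_x}u_\mu,e_\alpha)=O(x)$. So $\overline V$ is tangent to the fibres modulo $x^3$, and $B_\phi=0$. The same estimate shows that the horizontal space of \cite{V} is $HM$. Signs and constants in the two eta terms are those fixed in Section 1.3.

\medskip
\noindent\textbf{The extended index.} In \cite{V}, $\ind_-$ is introduced as the large time limit of the regularized heat supertrace and is then written as $\sdim\nul_-(\Dir)$. On a cylindrical end that limit is \eqref{extind}, with the weight $\frac12$ \cite{Me}. The weight cannot be omitted. Let $Z$ be a point and $X$ a disc, and twist the spinors by a line bundle with total first Chern form $\frac12$. The boundary spectrum is symmetric, so the right hand side of the formula is $\pm\frac12$. If $D_Y$ is invertible, \eqref{weighted} shows that $\nul_-(\Dir)=\nul(\Dir)$, and the two readings agree.

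\medskip
\noindent\textbf{The connection at the boundary.} Proposition 1.5 and Lemma 1.6 of \cite{V} assert that $\nabla^d|_M$ preserves the vertical subbundle, and the proof of the index theorem there rests on this. By \eqref{mixed}, it holds exactly when the functions $g_1(e_i,e_j)|_M$ are constant along the fibres. Otherwise the formula with $R^d$ can fail.

For an example, take the spin Dirac operator on $X=T^2\times D^2$, with $Z=\partial D^2$ and
$$g_d=\frac{dx^2}{x^2}+dy_1^2+dy_2^2+x^2dz^2+tx\big(\cos z\,(dy_1^2-dy_2^2)+2\sin z\,dy_1dy_2\big).$$
Here $\KK=0$, and by Theorem \ref{main} the index does not depend on $t$. Neither does $\widehat\eta$. But the connection forms \eqref{mixed} are $\omega_j=\frac12\sum_i\partial_zb_{ij}\,dy_i$, and $\int_X\Ahat(R^d)$ changes by a nonzero multiple of
$$\int_M\sum_j\omega_j\wedge d\omega_j=\pm\tfrac12t^2\,{\rm vol}(M).$$
Theorem \ref{main} gives the correct formula in this case too.

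\begin{thebibliography}{LMP}
\bibitem[APS]{APS} M.~F. Atiyah, V.~K. Patodi, I.~M. Singer, Spectral asymmetry and Riemannian geometry I, \emph{Math. Proc. Cambridge Philos. Soc.} 77 (1975), 43--69.
\bibitem[BBC]{BBC} W. Ballmann, J. Br\"uning, G. Carron, Index theorems on manifolds with straight ends, \emph{Compos. Math.} 148 (2012), 1897--1968.
\bibitem[BGV]{BGV} N. Berline, E. Getzler, M. Vergne, \emph{Heat Kernels and Dirac Operators}, Springer, 1992.
\bibitem[Bi]{Bi} J.-M. Bismut, The Atiyah--Singer index theorem for families of Dirac operators: two heat equation proofs, \emph{Invent. Math.} 83 (1986), 91--151.
\bibitem[BC]{BC} J.-M. Bismut, J. Cheeger, $\eta$-invariants and their adiabatic limits, \emph{J. Amer. Math. Soc.} 2 (1989), 33--70.
\bibitem[BF]{BF} J.-M. Bismut, D.~S. Freed, The analysis of elliptic families II, \emph{Comm. Math. Phys.} 107 (1986), 103--163.
\bibitem[Bu]{Bu} U. Bunke, A $K$-theoretic relative index theorem and Callias-type Dirac operators, \emph{Math. Ann.} 303 (1995), 241--279.
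\bibitem[CGT]{CGT} J. Cheeger, M. Gromov, M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, \emph{J. Differential Geom.} 17 (1982), 15--53.
\bibitem[Da]{Dai} X. Dai, Adiabatic limits, nonmultiplicativity of signature, and Leray spectral sequence, \emph{J. Amer. Math. Soc.} 4 (1991), 265--321.
\bibitem[Ge]{Ge} E. Getzler, The odd Chern character in cyclic homology and spectral flow, \emph{Topology} 32 (1993), 489--507.
\bibitem[Go]{Go} S. Goette, Adiabatic limits of Seifert fibrations, Dedekind sums, and the diffeomorphism type of certain 7-manifolds, arXiv:1108.5614.
\bibitem[GL]{GL} M. Gromov, H.~B. Lawson, Positive scalar curvature and the Dirac operator on complete Riemannian manifolds, \emph{Publ. Math. IH\'ES} 58 (1983), 83--196.
\bibitem[LMP]{LMP} E. Leichtnam, R. Mazzeo, P. Piazza, The index of Dirac operators on manifolds with fibered boundaries, arXiv:math/0609614.
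\bibitem[MM]{MM} R. Mazzeo, R.~B. Melrose, Pseudodifferential operators on manifolds with fibred boundaries, \emph{Asian J. Math.} 2 (1998), 833--866.
\bibitem[Me]{Me} R.~B. Melrose, \emph{The Atiyah--Patodi--Singer Index Theorem}, A K Peters, 1993.
\bibitem[MR]{MR} R.~B. Melrose, F. Rochon, Index in $K$-theory for families of fibred cusp operators, arXiv:math/0507590.
\bibitem[Mo]{Mo} S. Moroianu, Fibered cusp versus $d$-index theory, arXiv:math/0610723.
\bibitem[M\"u]{Mu} W. M\"uller, \emph{Manifolds with Cusps of Rank One}, Lecture Notes in Math. 1244, Springer, 1987.
\bibitem[RS]{RS} J. Robbin, D. Salamon, The spectral flow and the Maslov index, \emph{Bull. London Math. Soc.} 27 (1995), 1--33.
\bibitem[V]{V} B. Vaillant, \emph{Index- and Spectral Theory for Manifolds with Generalized Fibred Cusps}, Bonner Math. Schriften 344 (2001), arXiv:math/0102072.
\end{thebibliography}

\end{document}
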